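\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\hq}{/\!\!/}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator*{\colim}{colim}

\title{Local structure of higher $p$-adic analytic Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaminski proved Clausen's conjecture that smooth $p$-adic analytic Artin stacks are \'etale-locally light profinite anima. We extend this to Artin $n$-stacks for every $n\le\infty$, over any nonarchimedean local field of residue characteristic $p$, and show that the local models can be taken pro-$p$. We also determine exactly which light condensed anima are \'etale-locally light profinite: they are the realizations of simplicial locally profinite spaces with open surjective horn maps. The main ingredient is a van Dantzig theorem for higher groupoids. For finite $n$ it produces compact open subgroupoids. For $n=\infty$ these need not exist, even in the analytic case, and we construct compact \'etale neighborhoods instead.
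\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $F$ be a nonarchimedean local field of residue characteristic $p$, and let
\[ L:\Sh(\Man_F)\longrightarrow \mathrm{CondAn}^{\mathrm{light}} \]
be the colimit-preserving functor that takes a manifold to its topological space \cite[Proposition~5.3]{Cla}. Clausen's Conjecture~5.17 in \cite{Cla} asserts that $L(X)$ is \'etale-locally a light profinite anima when $X$ is a smooth $p$-adic analytic Artin stack. For the classifying stack of a Lie group this follows from van Dantzig's theorem \cite{vD}, and the general case was proved by Kaminski \cite{Kam26}. The stacks in the conjecture are $1$-truncated. We remove this restriction and strengthen the conclusion.

\begin{introthm}[Theorem \ref{thm:A} in the text]\label{A}
Let $0\le n\le\infty$ and let $X$ be a smooth $F$-analytic Artin $n$-stack. Then $L(X)$ has an \'etale cover by light pro-$p$ anima.
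\end{introthm}

Here an Artin $n$-stack is the realization of a Lie $n$-groupoid, and a light pro-$p$ anima is a sequential limit of $\pi$-finite anima whose homotopy groups are $p$-groups. The case $n=1$, $F=\Q_p$, with ``profinite'' in place of ``pro-$p$'', is \cite[Theorem~A]{Kam26}.

The analytic structure is needed only for the pro-$p$ refinement. Call a simplicial topological space a \emph{locally profinite $\infty$-groupoid} if its terms are locally light profinite, not necessarily Hausdorff, and its horn maps are open and surjective. This hypothesis is both necessary and sufficient for the conclusion of Clausen's conjecture.

\begin{introthm}[Theorem \ref{thm:B} in the text]\label{B}
A light condensed anima is \'etale-locally light profinite if and only if it is the realization of a locally profinite $\infty$-groupoid. Such objects are closed under finite limits, and any object \'etale over one of them is again one.
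\end{introthm}

Thus the conclusion also holds for singular objects, such as arbitrary fiber products $L(X)\times_{L(Z)}L(Y)$ formed from Artin $n$-stacks. The proof has two parts.

\step{Step 1: Compact neighborhoods.}
We call a locally profinite $\infty$-groupoid \emph{compact} if all its terms are light profinite sets.

\begin{introthm}[Theorem \ref{thm:vD} and Proposition \ref{prop:example} in the text]\label{C}
Let $X_\bullet$ be a locally profinite $n$-groupoid and let $x\in X_0$.
\begin{enumerate}
\item If $n<\infty$, then $x$ lies in a compact open subgroupoid of $X_\bullet$.
\item If $n=\infty$, then $x$ lies in the image of a levelwise local homeomorphism $Y_\bullet\to X_\bullet$ from a compact $\infty$-groupoid.
\item There is a Lie $\infty$-groupoid over $\Q_p$ with one vertex that has no nonempty compact open subgroupoid.
\end{enumerate}
\end{introthm}

For $n=1$, part (1) follows from \cite[Theorem~D]{Kam26}. We argue by descending induction along Eilenberg subcomplexes, reducing each step to van Dantzig's argument in a local group. This achieves compactness in any finite range of degrees, but it shrinks the low degrees whenever the range is enlarged. By (3), one cannot pass to the limit. For (2) we gain one degree of compactness at a time while leaving the low degrees unchanged. To do so we kill the obstructing Postnikov invariants by finite gerbes, and then spread the result out over the set of components.

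\step{Step 2: Realization and profiniteness.}
We show that levelwise local homeomorphisms realize to \'etale maps (Theorem~\ref{thm:etale}), and we identify the realizations of compact $\infty$-groupoids.

\begin{introthm}[Theorem \ref{thm:profinite} in the text]\label{D}
A light condensed anima is light profinite if and only if it is the realization of a compact $\infty$-groupoid.
\end{introthm}

Kaminski proves \'etaleness for open wide subgroupoids of Lie groupoids, and profiniteness for compact $1$-groupoids \cite[\S\S3.4--3.5]{Kam26}. The connected profinite objects among pyknotic spaces are characterized by their homotopy groups in \cite[Theorem~4.6]{Kam24}, where a related statement is attributed to Scholze. Our proof of Theorem~\ref{D} uses the Postnikov induction of \cite{Kam24} and a version of the collapse maps of \cite{Kam26}.

\step{Organization.}
Section~2 fixes definitions and lists the results we quote. Section~3 treats realizations, compact neighborhoods in bounded degrees, and the obstruction theory. Section~4 proves Theorems~\ref{A}, \ref{B} and \ref{C}.

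\section{Background}

The material of this section is standard or taken from \cite{Cla}.

\subsection{Light condensed anima}

All profinite sets and profinite groups in this paper are light, that is, sequential limits of finite ones. We write $\C=\mathrm{CondAn}^{\mathrm{light}}$ for the $\infty$-topos of hypersheaves on profinite sets. It has enough points \cite[Theorem~A.4.0.5]{SAG}, and $X\mapsto X(*)$ is one of them. Epimorphism means effective epimorphism. A map is \emph{$m$-connective} if it is an epimorphism whose relative homotopy sheaves are trivial in degrees $<m$.

A topological space is \emph{locally profinite} if every point has a profinite open neighborhood, and \emph{split} if it is a disjoint union of profinite sets. Both classes are closed under finite limits and closed subspaces. Locally profinite spaces embed fully faithfully in $\C$. The embedding preserves finite limits and takes open surjections to epimorphisms.

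\begin{definition}
Let $\Sigma$ be a set of primes. An anima is \emph{$\Sigma$-finite} if it is truncated, has finitely many components, and its homotopy groups are finite of order divisible only by primes in $\Sigma$. A \emph{light pro-$\Sigma$ anima} is a sequential limit in $\C$ of $\Sigma$-finite anima. When $\Sigma$ contains all primes we say \emph{$\pi$-finite} and \emph{light profinite}.
\end{definition}

Countable pro-objects of $\pi$-finite anima embed fully faithfully in $\C$ \cite[Lemma~4.22]{Cla}:
\begin{equation}\label{eq:ff}
\mathrm{Map}(\varprojlim_m B_m,B)\simeq\colim_m\mathrm{Map}(B_m,B)\qquad\text{for $B_m$, $B$ $\pi$-finite.}
\end{equation}
Hence a cospan of light pro-$\Sigma$ anima is the limit of a tower of cospans of $\Sigma$-finite anima, and light pro-$\Sigma$ anima are closed under finite limits.

\subsection{\'Etale locality}

\begin{definition}[{\cite[Definition~4.16]{Cla}}]
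A map $X\to Y$ in $\C$ is \emph{\'etale} if, for every tower of profinite sets $T_m$ with limit $T$,
\begin{equation}\label{eq:etale}
\colim_m X(T_m)\xrightarrow{\ \sim\ }X(T)\times_{Y(T)}\colim_m Y(T_m).
\end{equation}
An \emph{\'etale cover} is a jointly epimorphic family of \'etale maps.
\end{definition}

It follows from \eqref{eq:etale} that finite limits of \'etale maps are \'etale, and that the objects \'etale over $*$ are the discrete anima. We also use the following properties.

\begin{lemma}[{\cite[Lemmas~4.17 and 4.20]{Cla}}]\label{lem:cla}
\'Etale maps are stable under composition and base change, and the objects \'etale over a given base are closed under colimits. \'Etaleness can be checked after base change along an epimorphism. A map is \'etale if all its relative Postnikov truncations are. Local homeomorphisms of locally profinite spaces are \'etale.
\end{lemma}

\subsection{Higher groupoids and Artin stacks}

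For a simplicial space $X_\bullet$ and a finite simplicial set $A$, let $X_A$ be the space of simplicial maps $A\to X_\bullet$. The \emph{horn maps} of dimension $j\ge1$ are the restrictions $X_j\to X_{\Lambda^j_i}$. We denote a vertex and all its degeneracies by the same letter.

\begin{definition}
A \emph{locally profinite $\infty$-groupoid} is a simplicial locally profinite space whose horn maps are open and surjective. It is an \emph{$n$-groupoid} if the horn maps of dimension $>n$ are homeomorphisms. It is \emph{$N$-compact} if $X_j$ is profinite for $j\le N$, and \emph{compact} if this holds for all $N$. An \emph{open subgroupoid} is a levelwise open simplicial subspace that is a Kan complex.
\end{definition}

\begin{definition}
A \emph{Lie $n$-groupoid} over $F$ is a simplicial $F$-analytic manifold whose horn maps are surjective submersions, and isomorphisms in dimensions $>n$. A \emph{smooth $F$-analytic Artin $n$-stack} is the realization in $\Sh(\Man_F)$ of a Lie $n$-groupoid.
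\end{definition}

This is the definition of \cite{Hen,Zhu} with $\mathbb R$ replaced by $F$; see \cite{Pri} for the corresponding description of higher Artin stacks in algebraic geometry. Clausen's smooth Artin stacks are Artin $1$-stacks \cite[\S3.3]{Kam26}. As in \cite{Cla}, manifolds need not be Hausdorff. A Lie $n$-groupoid is a locally profinite $n$-groupoid, and $L$ takes its realization to its realization in $\C$.

A simplicial map $Y_\bullet\to X_\bullet$ is \emph{levelwise \'etale} if it is a local homeomorphism in each degree. Then each $Y_A\to X_A$ is a local homeomorphism. So if $X_\bullet$ is a locally profinite (or Lie) $\infty$-groupoid, then so is $Y_\bullet$, provided that its underlying simplicial set is a Kan complex.

Let $X_\bullet$ be a simplicial locally profinite space whose horn maps are epimorphisms in $\C$, and put $X=|X_\bullet|$. The stalks of $X_\bullet$ are Kan complexes, so the classical theory \cite{GJ} gives the following.
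\begin{itemize}
\item[(K1)] The maps $X_{\partial\Delta^j}\to X^{\partial\Delta^j}$ and the matching maps
\[ X_j\longrightarrow M_j:=X_{\partial\Delta^j}\times_{X^{\partial\Delta^j}}X \]
are epimorphisms. The latter condition says that $X_\bullet$ is a hypercover of $X$. Conversely, a hypercover of an object by spaces is a Kan complex and realizes to that object.
\item[(K2)] A \emph{$j$-sphere} at $x\in X_0$ is a $j$-simplex with all faces equal to $x$. Two spheres $a,b$ are \emph{homotopic} if $(x,\dots,x,a,b)$ is the boundary of a simplex. The pullback of $\pi_jX$ to $X_0$ is the quotient in $\C$ of the space of spheres by homotopy. Spheres $a_0,\dots,a_{j+1}$ at $x$ form the boundary of a simplex if and only if
\begin{equation}\label{eq:add}
[a_0][a_1]^{-1}[a_2][a_3]^{-1}\cdots=1 .
\end{equation}
\end{itemize}

We build simplicial objects, and maps to a given simplicial object, one degree at a time. The step in degree $j$ amounts to factoring the map from the latching object $L_j$ to the (relative) matching object \cite[\S A.2.9]{HTT}. If the terms $X_i$, $i<j$, are split, then $L_j$ is the closed subspace of $X_{\partial\Delta^j}$ formed by the boundaries of degenerate simplices. So $L_j$ is split, and it is profinite if those terms are.

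\section{Preparatory Theorems}

\subsection{Soft maps and coherent objects}

We start with a substitute in $\C$ for open surjections.

\begin{definition}
A map $A\to B$ is \emph{soft} if $A(T)\to A(T')\times_{B(T')}B(T)$ is surjective on $\pi_0$ for every profinite set $T$ and every closed subset $T'\subseteq T$.
\end{definition}

\begin{lemma}\label{lem:soft}
\begin{enumerate}
\item Soft maps are epimorphisms. They are stable under composition, base change, coproducts and composition of towers. A soft map of locally profinite spaces is open and surjective.
\item \'Etale epimorphisms are soft.
\item Every light profinite anima receives a soft map from a profinite set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stability properties are formal. The case $T'=\varnothing$ gives surjectivity. The case $\{\infty\}\subseteq\mathbb N\cup\{\infty\}$ lifts convergent sequences, which gives openness because the spaces are first countable.

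(2) After base change we have an \'etale epimorphism $E\to T$. By \eqref{eq:etale}, a section over a closed subset extends to a clopen neighborhood. Apply this to $T'$ and to each point of $T$, and pass to a finite clopen partition.

(3) Let $X=\varprojlim B_m$. Choose finite sets $U_m$ with $\pi_0$-surjections $U_0\to B_0$ and $U_{m+1}\to U_m\times_{B_m}B_{m+1}$. These maps are soft by (2). So $\varprojlim U_m\to X$ is the composite of a tower of soft maps, with terms $U_m\times_{B_m}X$.
\end{proof}

An object of $\C$ is \emph{quasi-compact} if it receives an epimorphism from a profinite set. A map is quasi-compact if its pullback to every profinite set is a quasi-compact object. We call $X$ \emph{$N$-coherent} if $X\to X^{\partial\Delta^j}$ is quasi-compact for $0\le j\le N$, and \emph{coherent} if this holds for all $N$. For part (4) below, compare \cite{Kam24} and \cite[Theorem~B]{Kam26}.

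\begin{lemma}\label{lem:coh}
\begin{enumerate}
\item The realization of a simplicial profinite set that is a Kan complex is coherent.
\item Light profinite anima are coherent.
\item If $\tau_{\le N}X$ is $N$-coherent, then so is $X$.
\item A map $f:X\to Y$ of coherent objects is an equivalence if $X(*)\to Y(*)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (K1), a map $T\to X^{\partial\Delta^j}$ lifts to $X_{\partial\Delta^j}$ on a cover $T'$ of $T$, and the profinite set $T'\times_{X_{\partial\Delta^j}}X_j$ covers $T\times_{X^{\partial\Delta^j}}X$.

(2) The object $T\times_{X^{\partial\Delta^j}}X$ is light profinite, so Lemma~\ref{lem:soft}(3) applies.

(3) For $j\le N$, the map from $T\times_{X^{\partial\Delta^j}}X$ to the corresponding object for $\tau_{\le N}X$ is $1$-connective. A profinite cover of the target lifts after refinement, and the lift is an epimorphism because this is detected on $\pi_0$.

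(4) Consider the class of maps that are quasi-compact together with all their iterated diagonals. It is stable under composition, base change and diagonals. The factorization $X\to X\times Y\to Y$ shows that it contains $f$. A quasi-compact map that is surjective on points is an epimorphism. Hence $f$ and all its iterated diagonals are epimorphisms, and $f$ is an equivalence by hypercompleteness.
\end{proof}

\subsection{Profiniteness}

Openness of the horn maps makes the homotopy groups totally disconnected.

\begin{lemma}\label{lem:groups}
Let $Y_\bullet$ be an $N$-compact locally profinite $\infty$-groupoid, $N\ge1$, with realization $Y$. Then $\pi_0Y$ is a profinite set, and $\pi_j(Y,y)$ is a profinite group for $1\le j<N$. The map from the space of $j$-spheres at $y$ to $\pi_j(Y,y)$ is open.
\end{lemma}

\begin{proof}
The spheres at $y$ and the homotopies between them form profinite sets, so the homotopy relation is closed. The map taking a homotopy to one of its ends is a base change of a horn map, so saturations of open sets are open. The quotient is therefore compact Hausdorff, and the images of clopen sets form a countable basis of clopen sets. It is also the quotient in $\C$, since surjections of profinite sets are epimorphisms. The same argument with vertices and edges treats $\pi_0$.
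\end{proof}

For a closed subset $W\subseteq\pi_0Y$, let $Y_\bullet|_W$ be the part of $Y_\bullet$ over $W$. It is an $N$-compact locally profinite $\infty$-groupoid with realization $Y|_W=Y\times_{\pi_0Y}W$. For a point $s$, the object $Y|_s$ is connected and has the same homotopy groups as $Y$ at base points over $s$.

A \emph{$\Sigma$-type} is a pointed connected truncated object of $\C$ whose homotopy groups are pro-$\Sigma$ groups. The next lemma is a light version of the truncated case of \cite[Theorem~4.6]{Kam24}.

\begin{lemma}\label{lem:type}
Every $\Sigma$-type $Z$ is a light pro-$\Sigma$ anima.
\end{lemma}

\begin{proof}
Let $G=\pi_1Z$ and $P=\pi_kZ$ with $k\ge2$. Write $(G,P)$ as a sequential limit of finite quotients $(G_m,P_m)$. The maps
\[ BG\to\varprojlim BG_m,\qquad K(P,k+1)\hq G\to\varprojlim K(P_m,k+1)\hq G_m \]
are equivalences on points. Their sources are realizations of the standard simplicial models, which are levelwise profinite Kan complexes. So both maps are equivalences by Lemma~\ref{lem:coh}. Now $\tau_{\le1}Z=BG$, and $\tau_{\le k}Z\to\tau_{\le k-1}Z$ is a base change of $BG\to K(P,k+1)\hq G$ by the classification of gerbes \cite[\S7.2.2]{HTT}. We conclude by induction on $k$.
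\end{proof}

In the other direction, soft maps produce presentations.

\begin{lemma}\label{lem:present}
Let $\mathcal D\subseteq\C$ be a full subcategory that is closed under finite limits and contains the split spaces. Suppose that each object of $\mathcal D$ receives a soft map from a split space. Then each $X\in\mathcal D$ is the realization of a locally profinite $\infty$-groupoid. If the hypotheses hold with profinite sets in place of split spaces, then $X$ is the realization of a compact $\infty$-groupoid.
\end{lemma}

\begin{proof}
We build a hypercover $X_\bullet$ of $X$. Given the terms of degree $<j$, the matching object $M_j$ lies in $\mathcal D$. Choose a soft map $X_j\to M_j$ from a split space, respectively a profinite set. By softness, $L_j\to M_j$ lifts to $X_j$. Since horns are contractible, each horn map factors as $X_j\to M_j\to X_{\Lambda^j_i}$, where the second map is a base change of $X_{j-1}\to M_{j-1}$. So the horn maps are soft, hence open and surjective.
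\end{proof}

\begin{theorem}\label{thm:profinite}
An object of $\C$ is light profinite if and only if it is the realization $Y$ of a compact $\infty$-groupoid $Y_\bullet$. If all the groups $\pi_j(Y,y)$ are pro-$\Sigma$, then $Y$ is a light pro-$\Sigma$ anima.
\end{theorem}

\begin{proof}
Necessity follows from Lemmas~\ref{lem:soft}(3) and \ref{lem:present}. By Lemma~\ref{lem:groups} it remains to prove the last assertion. Put $S=\pi_0Y$.

\step{Step 1: Maps to finite anima.}
Let $B$ be $\Sigma$-finite. Since $B$ is truncated, $\mathrm{Map}(Y,B)$ is a finite limit of the anima $B(Y_j)$, and likewise for $Y|_W$. By \eqref{eq:etale} it has countably many components and countable homotopy groups. Moreover, for $s\in S$,
\[ \colim_{W\ni s}\mathrm{Map}(Y|_W,B)\simeq\mathrm{Map}(Y|_s,B), \]
where $W$ runs over clopen neighborhoods. This has the following consequence.

\smallskip\noindent
$(*)$ Given $Y\to B$ and a map $B'\to B$ of $\Sigma$-finite anima, any lift $Y|_s\to B'$ extends to a lift $Y\to B'\sqcup B$.

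\smallskip\noindent
Indeed, we extend the lift to some $Y|_W$ and use the summand $B$ on the complement.

\step{Step 2: The tower.}
Up to equivalence, a map $Y\to B$ has only countably many factorizations $Y\to B'\to B$ with $B'$ $\Sigma$-finite. Hence there is a tower $(B_m)$ of $\Sigma$-finite anima under $Y$, with $B_0=*$, having the following property: for every such factorization $Y\to B'\to B_m$, some transition map $B_{m'}\to B_m$ factors through $B'$ under $Y$. To build it, list the factorizations diagonally as they arise and take one fiber product at each stage. By Lemma~\ref{lem:coh} it suffices to show that $Y\to\varprojlim B_m$ is an equivalence on points. The homotopy sets of the limit are the limits of those of the $B_m$, since the latter are finite.

\step{Step 3: $\pi_0$.}
The map $S\to\varprojlim\pi_0B_m$ is injective because finite quotients separate the points of $S$. Taking for $B'$ the union of the components of $B_m$ hit by $Y$ shows that the image is dense. The map is therefore bijective by compactness.

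\step{Step 4: $\pi_j$.}
Let $y$ lie over $s\in S$. Every truncation of $Y|_s$ is light pro-$\Sigma$ by Lemma~\ref{lem:type}. So each nontrivial element of $\pi_j(Y,y)$ is detected by a map from $Y|_s$ to a $\Sigma$-finite anima. By $(*)$ and Step~2, the map $\pi_j(Y,y)\to\varprojlim\pi_j(B_m,y)$ is injective.

Fix $m$, and choose $r\ge j$ such that $B_m$ is $r$-truncated. Write $\tau_{\le r}(Y|_s)=\varprojlim B'_i$ with $B'_i$ $\Sigma$-finite. By \eqref{eq:ff}, the map $Y|_s\to B_m$ factors through $B'_i$ for large $i$. As the groups $\pi_j(B'_i,y)$ are finite, for large $i$ the image of $\pi_j(B'_i,y)$ in $\pi_j(B_m,y)$ equals the image of $\pi_j(Y,y)$. By $(*)$ and Step~2, the same holds for the image of some $\pi_j(B_{m'},y)$. So $\pi_j(Y,y)$ has dense image in the limit, and compactness gives surjectivity.
\end{proof}

\subsection{Levelwise \'etale maps}

We now compare the two notions of \'etaleness.

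\begin{theorem}\label{thm:etale}
A levelwise \'etale map $Y_\bullet\to X_\bullet$ of locally profinite $\infty$-groupoids induces an \'etale map $Y\to X$ of realizations.
\end{theorem}

\begin{proof}
We first make an observation. Let $A\to T$ be an open map of locally profinite spaces, and let $R\subseteq A\times_TA$ be an open equivalence relation. Then $A\to A/R$ is open. Each point of $A$ has an open neighborhood $V$ with $V\times_TV\subseteq R$, and the image of $V$ in $A/R$ maps homeomorphically onto an open subset of $T$. So $A/R\to T$ is a local homeomorphism, and $A/R$ is also the quotient in $\C$.

Let $D_j=X_{j+1}$ be the d\'ecalage, mapping to $X_j$ by the last face and to $X_0$ by the last vertex. Put $E_\bullet=Y_\bullet\times_{X_\bullet}D_\bullet$. On stalks, $D_\bullet\to X_\bullet$ is a Kan fibration and $D_\bullet\to X_0$ is a weak equivalence. So the stalks of $E_\bullet$ are Kan complexes and $E:=|E_\bullet|\simeq Y\times_XX_0$. It suffices to show that $E\to X_0$ is \'etale.

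Regard $D_\bullet$ and $E_\bullet$ as simplicial spaces over $X_0$. The matching maps of $D_\bullet$ over $X_0$ are the horn maps $X_{j+1}\to X_{\Lambda^{j+1}_{j+1}}$, so they are open. Since $E_\bullet\to D_\bullet$ is levelwise \'etale, the matching maps of $E_\bullet$ over $X_0$ are open too.

In particular $E_0\to X_0$ is open, and the image of $E_1$ in $E_0\times_{X_0}E_0$ is open. By the observation, $\pi_0E\to X_0$ is \'etale. For $j\ge1$, let $A_j$ be the space of $j$-spheres of $E_\bullet$. The map $A_j\to E_0$ is a base change of the $j$th matching map, so it is open. The homotopy relation is a preimage of the image of the $(j+1)$st matching map, so it is open in $A_j\times_{E_0}A_j$. Hence the pullback $\Pi_j$ of $\pi_jE$ to $E_0$ is \'etale over $E_0$.

The base change of $\tau_{\le j}E\to\tau_{\le j-1}E$ to $E_0$ is a gerbe with a section, so it is $K(\Pi_j,j)$. This is a colimit of finite fiber powers of $\Pi_j$, hence \'etale over $E_0$. All truncations of $E\to X_0$ are therefore \'etale, and Lemma~\ref{lem:cla} applies.
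\end{proof}

Conversely, every \'etale map has a levelwise \'etale model, and we can control its low degrees.

\begin{lemma}\label{lem:model}
Let $X_\bullet$ be a locally profinite $\infty$-groupoid with realization $X$, and let $f:X'\to X$ be \'etale. Then $f$ is the realization of a levelwise \'etale map $X'_\bullet\to X_\bullet$ of locally profinite $\infty$-groupoids.

Suppose in addition that $m\le N$, that $X'$ is $N$-coherent, that $X_\bullet$ is $m$-compact, and that $f$ is $(m+1)$-connective. Then we can take $X'_\bullet$ to be $N$-compact, with $X'_j=X_j$ for $j\le m$.
\end{lemma}

\begin{proof}
Let $Q\to U$ be an \'etale map to a locally profinite space. We claim that any map $T\to Q$ from a profinite set factors through a profinite set $V$ such that $V\to U$ is a local homeomorphism. After partitioning $T$ we may assume that $U$ is profinite. Write $T\to U$ as a limit of maps $T_i\to U_i$ of finite sets. The claim follows from \eqref{eq:etale} applied to $T=\varprojlim U\times_{U_i}T_i$.

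We build a hypercover $X'_\bullet$ of $X'$ by split spaces, together with a map to $X_\bullet$ over $f$. Suppose this is done in degrees $<j$. Let $M'_j$ and $M_j$ be the matching objects over $X'$ and $X$, and put
\[ Q_j=M'_j\times_{M_j}X_j . \]
The map $M'_j\to M_j$ is a finite limit of \'etale maps, so $Q_j\to X_j$ is \'etale. The map $Q_j\to M'_j$ is an epimorphism by (K1). Choose a split space $T\to Q_j$ that covers $M'_j$, and apply the claim to the profinite pieces of $L_j\sqcup T$. We obtain a factorization $L_j\to X'_j\to Q_j$ in which $X'_j$ is split, covers $M'_j$, and maps to $X_j$ by a local homeomorphism. This proves the first assertion.

Now assume the additional hypotheses. Let $j\le m$ and suppose that $X'_i=X_i$ for $i<j$. Then $M'_j\to M_j$ is a base change of the $j$th iterated diagonal of $f$, so it is $1$-connective. By Lemma~\ref{lem:soft}(2), the map $Q_j\to X_j$ has a section that extends the given one on $L_j$. A section of a $1$-connective map is an epimorphism, so we can take $X'_j=X_j$. For $m<j\le N$, the space $X'_{\partial\Delta^j}$ is profinite by induction, so $M'_j$ is quasi-compact. We can then take $T$, and hence $X'_j$, to be profinite.
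\end{proof}

\subsection{Van Dantzig theorem in bounded degrees}

Given open subsets $O_j\subseteq X_j$ for $j\le N$, define an open simplicial subspace $\langle O\rangle\subseteq X_\bullet$ by
\[ \langle O\rangle_j=\{\sigma\in X_j:\theta^*\sigma\in O_i\text{ for all }i\le N\text{ and all }\theta:[i]\to[j]\}. \]
We will repeatedly use that a horn of dimension $j$ contains the $(j-2)$-skeleton of $\Delta^j$. For instance, if a horn in $\langle O\rangle$ has dimension $\ge N+2$, then each of its fillers in $X_\bullet$ lies in $\langle O\rangle$.

\begin{theorem}\label{thm:bounded}
Let $X_\bullet$ be a locally profinite $\infty$-groupoid, let $x\in X_0$, and let $O_j\subseteq X_j$ be open neighborhoods of $x$ for $j\le N$. Then $x$ lies in an $N$-compact open subgroupoid contained in $\langle O\rangle$.
\end{theorem}

\begin{proof}
Call $X_\bullet$ \emph{$k$-reduced} if $X_j=\{x\}$ for $j<k$. We prove the theorem for $k$-reduced groupoids by descending induction on $k$; the general case is $k=0$. For $k=N+1$ we take $X_\bullet$ itself. Let $k\le N$. We may assume that the $O_j$ are Hausdorff.

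\step{Step 1: Thickening a subgroupoid of the Eilenberg subcomplex.}
Let $X'_\bullet\subseteq X_\bullet$ be the closed simplicial subspace of simplices all of whose $k$-dimensional faces equal $x$. Its horn spaces are points in dimensions $\le k+1$. In higher dimensions its horn maps are base changes of those of $X_\bullet$. So it is a $(k+1)$-reduced locally profinite $\infty$-groupoid. By induction it has an $N$-compact open subgroupoid $K'\subseteq\langle O\rangle$ containing $x$.

For $j\le N$, choose a compact open subset $C_j\subseteq\langle O\rangle_j$ with $C_j\cap X'_j=K'_j$. It is clopen in the Hausdorff space $\langle O\rangle_j$. Hence $\langle C\rangle_j$ is clopen in $C_j$ for $j\le N$, and so it is profinite. For a clopen neighborhood $W$ of $x$ in $\langle C\rangle_k$, let $K(W)\subseteq\langle C\rangle$ consist of the simplices $\sigma$ with $\theta^*\sigma\in W$ for all $\theta$ with source $[k]$. This is an open simplicial subspace of $X_\bullet$. In degrees $\le N$ it is profinite, and in those degrees $\bigcap_WK(W)=K'$.

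\step{Step 2: Horns of dimension $j\ne k+1$.}
For $j\le N+1$, the compact spaces $K(W)_{\Lambda^j_i}$ decrease to $K'_{\Lambda^j_i}$. The latter lies in the image of $\langle C\rangle_j$, which is open. So there is a $W_0$ such that every horn in $K(W_0)$ of dimension $\le N+1$ has a filler in $\langle C\rangle$. The same holds automatically in higher dimensions.

Let $W\subseteq W_0$. If $j\ge k+2$, a filler in $\langle C\rangle$ of a horn in $K(W)$ lies in $K(W)$. If $j\le k$, the only horn is filled by $x$. It remains to choose $W$ so that horns of dimension $k+1$ in $K(W)$ have fillers. For $k=0$, degenerate edges are such fillers. Assume from now on that $k\ge1$. Then $K(W)_k=W$, and a horn of dimension $k+1$ in $K(W)$ is an arbitrary element of $W^{k+1}$.

\step{Step 3: A local group.}
Let $\mathcal K$ be the simplicial set of germs at infinity of sequences of simplices that lie eventually in every $K(W)$. It is a $k$-reduced Kan complex. In dimensions $\ne k+1$ this follows from Step~2. In dimension $k+1$, a sequence of horns tending to the trivial horn has fillers tending to $x$, because the horn maps are open.

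Let $\Gamma\subseteq W_0^{k+2}$ be the set of boundaries of simplices in $K(W_0)_{k+1}$. Write $a\sim b$ if $(x,\dots,x,a,b)\in\Gamma$. We claim that there is a clopen neighborhood $W_1\subseteq W_0$ of $x$ such that:
\begin{enumerate}
\item[(a)] $\sim$ is an equivalence relation on $W_1$;
\item[(b)] whether an element of $W_1^{k+2}$ lies in $\Gamma$ depends only on the classes of its entries;
\item[(c)] in $\Gamma\cap W_1^{k+2}$, the classes of any $k+1$ entries determine the class of the remaining one.
\end{enumerate}
Otherwise there would be a sequence of counterexamples with all entries tending to $x$. Its germ would contradict the criterion \eqref{eq:add} for the Kan complex $\mathcal K$.

Let $Q=W_1/{\sim}$ have the quotient topology, which need not be Hausdorff, and let $e$ be the class of $x$. As in Lemma~\ref{lem:groups}, openness of the horn maps shows that $W_1\to Q$ is open. So $Q$ is first countable, and $\pi_k\mathcal K$ is the set of germs of sequences in $Q$ tending to $e$.

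For each $i$, the classes of the faces other than the $i$th define an open map $K(W_1)_{k+1}\to Q^{k+1}$. By (c), the class of the $i$th face defines a function $f_i$ on its image, which is an open neighborhood of $(e,\dots,e)$. This function is continuous because open surjections are quotient maps. On germs of sequences, $f_i$ is given by the group word $w_i$ that solves \eqref{eq:add} for the $i$th letter.

Setting suitable variables equal to $e$ in the $f_i$, we obtain a continuous product and a continuous inverse near $e$, which induce the group structure of $\pi_k\mathcal K$. An identity that holds for germs of sequences tending to $e$ holds on a neighborhood of $e$. So there is an open neighborhood $Q_1$ of $e$ on which the group axioms and the identities
\[ (a^{-1})^{-1}=a,\qquad(ab)^{-1}=b^{-1}a^{-1},\qquad(ba^{-1})a=b,\qquad f_i=w_i \]
hold, with all terms defined.

\step{Step 4: Van Dantzig's argument.}
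Choose a clopen neighborhood $B\subseteq W_1$ of $x$ whose image $\bar B$ lies in $Q_1$. Since $\bar B$ is open and quasi-compact, there is an open neighborhood $A=A^{-1}$ of $e$ in $Q_1$ with $A\bar B\subseteq\bar B$. Let $H\subseteq\bar B$ be the smallest subset that contains $e$ and is stable under left multiplication by $A$. By induction on word length, $H$ is closed under products and inverses.

If $b\in\bar B$, $h\in H$ and $bh^{-1}\in A$, then $b\in H$. The map $(b,h)\mapsto bh^{-1}$ is continuous on $\bar B\times\bar B$ and equals $e$ on the diagonal, so $H$ is open and closed in $\bar B$. Its preimage $W$ in $B$ is therefore clopen, and $W$ maps onto $H$.

Given a horn in $W^{k+1}$, the value of $f_i=w_i$ on its classes lies in $H$. Choose a representative of this value in $W$. By (b), the completed tuple lies in $\Gamma$, so the horn has a filler in $K(W)$. Thus $K(W)$ is the required subgroupoid.
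\end{proof}

In the analytic case there is a direct construction that also controls the homotopy groups. It is a simplicial version of the rescaling that produces standard subgroups of Lie groups \cite[Part~II, Chapter~IV]{Ser}.

\begin{proposition}\label{prop:standard}
Let $X_\bullet$ be a Lie $\infty$-groupoid over $F$, let $x\in X_0$, and let $N\ge1$. Then $x$ lies in an $N$-compact open subgroupoid $K_\bullet$ such that $\pi_j(|K_\bullet|,y)$ is pro-$p$ for all $y\in K_0$ and $1\le j<N$.
\end{proposition}

\begin{proof}
Let $\mathcal O\subseteq F$ be the ring of integers and $\varpi$ a uniformizer. The tangent spaces $T_j=T_xX_j$ form a simplicial vector space. Choose lattices in its normalized chain complex, in increasing degrees, so that the differential preserves them. The Dold--Kan correspondence then gives a simplicial $\mathcal O$-lattice $V_\bullet\subseteq T_\bullet$.

We work in degrees $\le N+1$. Identify a neighborhood of $x$ in $X_j$ with a neighborhood of $0$ in $T_j$, by a chart with derivative the identity. Each of the finitely many structure maps $\theta^*$ becomes a convergent power series with no constant term and with linear term $T\theta$. Passing to $\theta_r(v)=\varpi^{-r}\theta^*(\varpi^rv)$ multiplies the terms of degree $d$ by $\varpi^{r(d-1)}$. So for large $r$ we have $\theta_r=T\theta+\varpi h$, where in bases of the $V_j$ the series $h$ has integral coefficients tending to zero. Thus the compact open sets $K_j=\varpi^rV_j\subseteq X_j$ are preserved by the structure maps, and
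\begin{equation}\label{eq:cong}
\theta_r(v+\varpi^mw)\equiv\theta_r(v)+\varpi^m\,T\theta(w)\pmod{\varpi^{m+1}}\qquad(v,w\in V_j,\ m\ge0).
\end{equation}

Let $K^m$ be the truncated simplicial finite set with terms $V_j/\varpi^m$ and structure maps $\theta_r$. Then $K^0=*$ and $K=\varprojlim K^m$. By \eqref{eq:cong}, the simplicial group $V_\bullet/\varpi$ acts freely on $K^{m+1}$ with quotient $K^m$. Hence $K^{m+1}\to K^m$ has the lifting property for horns of dimension $\le N+1$: lift the filler arbitrarily, and correct it by filling a horn in $V_\bullet/\varpi$. In the limit, horns of dimension $\le N+1$ in $K$ have fillers. So $K_\bullet:=\langle K_0,\dots,K_N\rangle$ is an $N$-compact open subgroupoid.

For $j<N$, the group structure on $\pi_j$ and the exact sequence
\[ \pi_j(V_\bullet/\varpi)\longrightarrow\pi_j(K^{m+1},y)\longrightarrow\pi_j(K^m,y) \]
use only horns of dimension $\le j+2$. So each $\pi_j(K^m,y)$ is a finite $p$-group. A sphere that is null-homotopic in every $K^m$ is null-homotopic in $K$, by compactness. Hence the profinite group $\pi_j(|K_\bullet|,y)$ embeds continuously in $\varprojlim\pi_j(K^m,y)$.
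\end{proof}

It follows that being pro-$p$ is an open condition on the base point.

\begin{lemma}\label{lem:open}
Let $Y_\bullet$ be a $(j+1)$-compact Lie $\infty$-groupoid over $F$, where $j\ge1$. The set of $y\in Y_0$ for which $\pi_j(Y,y)$ is pro-$p$ is open.
\end{lemma}

\begin{proof}
Let $y$ be such a point. Choose $K_\bullet\ni y$ by Proposition~\ref{prop:standard} with $N=j+1$. The image of $\pi_j(|K_\bullet|,y)$ in $\pi_j(Y,y)$ is open, so it contains all $q$th powers for some power $q>1$ of $p$.

Let $A$ be the compact space of $j$-spheres of $Y_\bullet$ at arbitrary vertices. Let $A^+\subseteq A$ consist of those $\sigma$ for which $[\sigma]^q$ has a representative in $K_j$. We claim that $A^+$ is open. Consider the space of chains $(\sigma,\tau_2,\dots,\tau_q)$, where $\sigma=\sigma_1$ is a sphere at a vertex $z$, and $\tau_i$ is a $(j+1)$-simplex with boundary of the form $(z,\dots,z,\sigma_{i-1},\sigma_i,\sigma)$. Its projection to $A$ is a composite of base changes of horn maps, so it is open. By \eqref{eq:add}, $A^+$ is the image of the open set where $\sigma_q\in K_j$. This proves the claim.

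The compact set $A\setminus A^+$ contains no sphere at $y$, hence none at any $z\in K_0$ close to $y$. For such $z$, every $q$th power in $\pi_j(Y,z)$ lies in the image of the pro-$p$ group $\pi_j(|K_\bullet|,z)$. So every finite continuous quotient of $\pi_j(Y,z)$ is a $p$-group.
\end{proof}

\subsection{\'Etale modifications of connected objects}

Fix a set of primes $\Sigma$. The following lemma will remove obstructions without changing low degrees.

\begin{lemma}\label{lem:kill}
Let $Z$ be a $\Sigma$-type, let $G=\pi_1Z$, and let $A$ be a discrete $G$-module.
\begin{enumerate}
\item The groups $H^i(Z,A)$ commute with filtered colimits in $A$. They vanish for $i>0$ if the primes in $\Sigma$ act invertibly on $A$.
\item Let $\alpha\in H^n(Z,A)$ with $n\ge4$. There is an $(n-2)$-connective \'etale map $Z'\to Z$ of $\Sigma$-types, with $\Sigma$-finite fiber, that kills $\alpha$.
\end{enumerate}
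\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:type} and Theorem~\ref{thm:profinite}, $Z$ has a hypercover by profinite sets. Cohomology of a profinite set commutes with filtered colimits, so the first assertion follows from the descent spectral sequence.

Suppose that $\Sigma$ acts invertibly on $A$. Let $T$ be a profinite set and $P$ an abelian pro-$\Sigma$ group. The cohomology of $T\times K(P,1)$ with constant coefficients $A$ is the continuous cohomology of $P$ with values in the discrete group $A(T)$. So it is $A(T)$, concentrated in degree $0$. The same follows for $T\times K(P,k)$ by induction on $k$, since $K(P,k)$ is the realization of $K(P^\bullet,k-1)$. Applying this locally to the stages of the Postnikov tower gives $H^i(Z,A)=H^i(BG,A)$. This is continuous cohomology of a pro-$\Sigma$ group, and it vanishes for $i>0$.

(2) Let $A_t\subseteq A$ be the $\Sigma$-primary torsion, let $A'=A/A_t$, and let $A''=A'[\Sigma^{-1}]/A'$. Both $A_t$ and $A''$ are filtered unions of finite $G$-submodules that are $\Sigma$-groups. By (1), the connecting map $H^{n-1}(Z,A'')\to H^n(Z,A')$ is onto. So the image of $\alpha$ in $H^n(Z,A')$ comes from a class in $H^{n-1}(Z,A_1)$, for a finite submodule $A_1\subseteq A''$. Let $Z_1\to Z$ be the corresponding gerbe, with fiber $K(A_1,n-2)$. It is a $\Sigma$-type with fundamental group $G$, by the long exact sequence. Here we use that an extension in $\C$ of a profinite group by a finite group is profinite, since it has a section by Lemma~\ref{lem:soft}(2).

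On $Z_1$, the class $\alpha$ comes from $H^n(Z_1,A_t)$, hence from $H^n(Z_1,A_2)$ for a finite submodule $A_2\subseteq A_t$. We take for $Z'\to Z_1$ the corresponding gerbe, with fiber $K(A_2,n-1)$.
\end{proof}

Call a homomorphism of condensed abelian groups \emph{\'etale} if its kernel and cokernel are discrete. Discrete groups are closed under subgroups, quotients and extensions, so \'etale homomorphisms are stable under composition and base change. A pointed \'etale map in $\C$ has discrete fiber, so it induces \'etale homomorphisms on $\pi_j$ for $j\ge2$.

\begin{definition}
Let $G$ be a profinite group and $\Pi$ a condensed $G$-module. A \emph{$\Sigma$-lattice} of $\Pi$ is an equivariant \'etale homomorphism $P\to\Pi$ from a pro-$\Sigma$ $G$-module. It need not be injective.
\end{definition}

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item If $\Pi'\to\Pi$ is an \'etale homomorphism of $G$-modules and $\Pi$ has a $\Sigma$-lattice, then so does $\Pi'$.
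\item If $\Pi$ has a $\Sigma$-lattice as a module over an open subgroup $G_0\subseteq G$, then it has one as a $G$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\to P$ be an \'etale homomorphism with $P$ profinite. Its image is open, and it has a section over its image by Lemma~\ref{lem:soft}(2). So $E$ is a Hausdorff locally profinite group. If $G$ acts continuously on such a group, then the $G$-stable compact open subgroups form a basis at $0$. Indeed, $\bigcap_{g\in G}gU$ is open for each compact open subgroup $U$, because $G$ is compact.

(1) Given a $\Sigma$-lattice $P\to\Pi$, take a $G$-stable compact open subgroup of $P\times_\Pi\Pi'$ small enough to inject into $P$.

(2) Let $P_0\to\Pi$ be a $\Sigma$-lattice over $G_0$. The induced module $P_1=\bigoplus_{g\in G/G_0}gP_0$ is pro-$\Sigma$, and it maps $G$-equivariantly to $\Pi$ with discrete cokernel. Let $R$ be the kernel. The group $E=P_1\times_\Pi P_0$ is \'etale over $P_1$, so $R=\ker(E\to P_0)$ is a locally profinite group. Choose a $G$-stable compact open subgroup $R_0\subseteq R$. Then $P_1/R_0\to\Pi$ is a $\Sigma$-lattice.
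\end{proof}

We can now replace homotopy groups by lattices, at the cost of a finite change in the adjacent degrees.

\begin{proposition}\label{prop:connected}
Let $N\ge3$ and let $Y\in\C$ be pointed and connected. Suppose that $\pi_jY$ is pro-$\Sigma$ for $j<N$, and that the $\pi_1Y$-modules $\pi_NY$ and $\pi_{N+1}Y$ have $\Sigma$-lattices. Then there is an $(N-1)$-connective \'etale map $Y'\to Y$ such that $\pi_jY'$ is pro-$\Sigma$ for $j\le N+1$. In particular, $Y'$ is $(N+1)$-coherent.
\end{proposition}

\begin{proof}
We prove the following claim for $k\ge3$. If $\pi_jY$ is pro-$\Sigma$ for $j<k$ and $\Pi=\pi_kY$ has a $\Sigma$-lattice, then there is a $(k-1)$-connective \'etale map $Y'\to Y$ with $\pi_jY'$ pro-$\Sigma$ for $j\le k$. Such a map is an isomorphism on $\pi_1$. So we can apply the claim with $k=N$ and then, by Lemma~\ref{lem:lattice}(1), with $k=N+1$. Coherence then follows from Lemmas~\ref{lem:type} and \ref{lem:coh}.

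Let $P\to\Pi$ be a $\Sigma$-lattice, with kernel $A_1$ and cokernel $A_0$. Put $Z=\tau_{\le k-1}Y$, and let $\kappa\in H^{k+1}(Z,\Pi)$ classify the gerbe $\tau_{\le k}Y\to Z$. By Lemma~\ref{lem:kill}(2) we can kill the image of $\kappa$ in $H^{k+1}(-,A_0)$. Then $\kappa$ lifts to $H^{k+1}(-,P/A_1)$. In the same way we kill the image of this lift in $H^{k+2}(-,A_1)$. We obtain a $(k-1)$-connective \'etale map $Z'\to Z$ of $\Sigma$-types, with $\Sigma$-finite fiber, and a class $\kappa'\in H^{k+1}(Z',P)$ that lifts $\kappa|_{Z'}$.

Let $Z''\to Z'$ be the gerbe classified by $\kappa'$. The groups $\pi_jZ'$ are finite for $j\ge k$, so $Z''$ is a $\Sigma$-type by the long exact sequence. There is a map of gerbes
\[ Z''\longrightarrow Z'\times_Z\tau_{\le k}Y \]
that is locally $K(P,k)\to K(P/A_1,k)\to K(\Pi,k)$. These two maps have the discrete fibers $K(A_1,k)$ and $K(A_0,k-1)$. Hence $Z''\to\tau_{\le k}Y$ is \'etale and $(k-1)$-connective. Put $Y'=Y\times_{\tau_{\le k}Y}Z''$. The projection $Y'\to Z''$ is $(k+1)$-connective, so $\pi_jY'=\pi_jZ''$ for $j\le k$.
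\end{proof}

\section{Proof of the Main Theorems}

We first gain one degree of compactness while keeping the low degrees fixed.

\begin{proposition}\label{prop:raise}
Let $N\ge3$ and let $Y_\bullet$ be an $N$-compact locally profinite $\infty$-groupoid. There are an $(N+1)$-compact locally profinite $\infty$-groupoid $Y'_\bullet$ and a levelwise \'etale map $Y'_\bullet\to Y_\bullet$ that is a homeomorphism in degrees $\le N-2$.

Suppose that $Y_\bullet$ is a Lie $\infty$-groupoid over $F$ and that $\pi_j(Y,y)$ is pro-$p$ for all $y$ and $1\le j<N$. Then we can arrange that $\pi_j(Y',y)$ is pro-$p$ for all $y$ and $1\le j\le N$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of all primes in the first case, and $\{p\}$ in the second. The set $S=\pi_0Y$ is profinite. It suffices to solve the problem over a clopen neighborhood $W$ of each $s\in S$, since we can then refine these neighborhoods to a finite clopen partition and take the disjoint union. Fix $s$ and a vertex $y$ over it.

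\step{Step 1: The fiber over $s$.}
By Theorem~\ref{thm:bounded} or Proposition~\ref{prop:standard}, there is an $(N+2)$-compact open subgroupoid $K_\bullet\ni y$ whose realization $K$ has pro-$\Sigma$ homotopy groups in degrees $\le N+1$. The map $K\to Y$ is \'etale by Theorem~\ref{thm:etale}. So the homomorphism $\pi_1(K,y)\to\pi_1(Y,y)$ of profinite groups has discrete kernel and discrete coset space, and both are therefore finite. Thus an open subgroup of $\pi_1(K,y)$ maps isomorphically onto an open subgroup $G_0\subseteq\pi_1(Y,y)$.

For $j=N,N+1$, the map $\pi_j(K,y)\to\pi_j(Y,y)$ is a $\Sigma$-lattice over $G_0$. By Lemma~\ref{lem:lattice}(2), Proposition~\ref{prop:connected} applies to $Y|_s$. Now apply Lemma~\ref{lem:model} to the resulting map, with $m=N-2$. We obtain an $(N+1)$-compact locally profinite $\infty$-groupoid $E_\bullet$ and a levelwise \'etale map $E_\bullet\to Y_\bullet|_s$ that is the identity in degrees $\le N-2$. The realization of $E_\bullet$ is connected and has pro-$\Sigma$ homotopy groups in degrees $\le N+1$.

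\step{Step 2: Spreading out.}
For $j\le N+1$, the space $E_j$ is a finite disjoint union of compact open subsets of $Y_j|_s$, each contained in a profinite open subset of $Y_j$. Extending these subsets gives a profinite set $Y'_j$ and a local homeomorphism $Y'_j\to Y_j$ with $Y'_j|_s=E_j$. For $j\le N-2$ we take $Y'_j=Y_j$.

Apply \eqref{eq:etale} to the tower of the $Y'_j|_W$. For small $W$, the finitely many structure maps of $E_\bullet$ in degrees $\le N+1$ extend to the $Y'_j|_W$, over those of $Y_\bullet$, and they satisfy the simplicial identities. Restrict everything to $W$, and extend to all degrees by
\[ Y'_j=Y_j\times_{Y_{\sk_{N+1}\Delta^j}}Y'_{\sk_{N+1}\Delta^j}. \]
Then $Y'_\bullet\to Y_\bullet$ is levelwise \'etale, so the horn maps of $Y'_\bullet$ are open. There is a map $E_\bullet\to Y'_\bullet|_s$ that is an isomorphism in degrees $\le N+1$.

\step{Step 3: The Kan condition.}
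In dimensions $\ge N+3$, the horn maps of $Y'_\bullet$ are base changes of those of $Y_\bullet$, so they are surjective. In dimensions $\le N+2$ the horn spaces are compact, so the horns without a filler form a compact set. None of these horns lies over $s$, because $E_\bullet$ is a Kan complex. After shrinking $W$ there are none at all.

Finally, at vertices over $s$ the homotopy groups of $Y'_\bullet$ agree with those of $E_\bullet$ in degrees $\le N$. In the analytic case, Lemma~\ref{lem:open} and compactness of $Y'_0$ show that, after shrinking $W$ again, these groups are pro-$p$ at all vertices.
\end{proof}

Iterating gives the van Dantzig theorem for all $n$.

\begin{theorem}\label{thm:vD}
Let $0\le n\le\infty$, let $X_\bullet$ be a locally profinite $n$-groupoid, and let $x\in X_0$. There are a compact $n$-groupoid $Y_\bullet$ and a levelwise \'etale map $Y_\bullet\to X_\bullet$ whose image contains $x$. If $n<\infty$, the map can be taken to be an open embedding. If $X_\bullet$ is a Lie $n$-groupoid over $F$, we can also arrange that all homotopy groups of $Y_\bullet$ are pro-$p$.
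\end{theorem}

\begin{proof}
Suppose that $n<\infty$. Let $Y_\bullet\ni x$ be an $(n+1)$-compact open subgroupoid, given by Theorem~\ref{thm:bounded} or, in the analytic case, by Proposition~\ref{prop:standard}. Its horn maps of dimension $>n$ are open bijections. So it is an $n$-groupoid, its homotopy groups vanish above degree $n$, and all its terms are profinite by induction on the degree.

Suppose that $n=\infty$. Start in the same way from a $3$-compact open subgroupoid $Y^{(3)}_\bullet\ni x$. Proposition~\ref{prop:raise} gives a tower of levelwise \'etale maps $Y^{(N+1)}_\bullet\to Y^{(N)}_\bullet$, each a homeomorphism in degrees $\le N-2$, with $Y^{(N)}_\bullet$ $N$-compact. The tower is eventually constant in every finite range of degrees, and constant in degree $0$. Its limit $Y_\bullet$ has all the required properties.
\end{proof}

We can now prove Theorems~\ref{A} and \ref{B}.

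\begin{theorem}\label{thm:A}
Let $0\le n\le\infty$ and let $X$ be a smooth $F$-analytic Artin $n$-stack. Then $L(X)$ has an \'etale cover by light pro-$p$ anima. These can be taken to be realizations of compact Lie $n$-groupoids over $F$.
\end{theorem}

\begin{proof}
Present $X$ by a Lie $n$-groupoid $X_\bullet$. For each $x\in X_0$, choose $Y^x_\bullet\to X_\bullet$ with pro-$p$ homotopy groups as in Theorem~\ref{thm:vD}. The maps $|Y^x_\bullet|\to L(X)$ are \'etale by Theorem~\ref{thm:etale}. They form a cover because $\coprod_xY^x_0\to X_0$ is an open surjection. Their sources are light pro-$p$ anima by Theorem~\ref{thm:profinite}.
\end{proof}

\begin{theorem}\label{thm:B}
An object of $\C$ has an \'etale cover by light profinite anima if and only if it is the realization of a locally profinite $\infty$-groupoid. The class $\mathcal D$ of such objects is closed under finite limits, and any object \'etale over a member of $\mathcal D$ lies in $\mathcal D$.
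\end{theorem}

\begin{proof}
Define $\mathcal D$ by the first condition. The proof of Theorem~\ref{thm:A}, with ``profinite'' in place of ``pro-$p$'', shows that $\mathcal D$ contains the realization of every locally profinite $\infty$-groupoid.

An object \'etale over a light profinite anima is such a realization, by Theorem~\ref{thm:profinite} and Lemma~\ref{lem:model}. So it lies in $\mathcal D$. Pulling back an \'etale cover, we see that every object \'etale over a member of $\mathcal D$ lies in $\mathcal D$.

Let $A\to C\leftarrow B$ be a diagram in $\mathcal D$. Let $C'$ run through an \'etale cover of $C$ by light profinite anima, and let $A'$ and $B'$ run through such covers of $A\times_CC'$ and $B\times_CC'$. The light profinite anima $A'\times_{C'}B'$ form an \'etale cover of $A\times_CB$. So $\mathcal D$ is closed under finite limits.

Finally, $\mathcal D$ contains the split spaces, and by Lemma~\ref{lem:soft} each of its objects receives a soft map from a split space. By Lemma~\ref{lem:present}, each object of $\mathcal D$ is the realization of a locally profinite $\infty$-groupoid.
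\end{proof}

It remains to show that for $n=\infty$ the map in Theorem~\ref{thm:vD} cannot always be an embedding.

\begin{proposition}\label{prop:example}
There is a Lie $\infty$-groupoid over $\Q_p$ with one vertex that has no nonempty compact open subgroupoid.
\end{proposition}

\begin{proof}
Let $B_\bullet$ be the standard simplicial group $K(\Z_p,2)$, a compact Lie $2$-groupoid. The cohomology of $|B_\bullet|$ with constant discrete coefficients is computed by normalized locally constant cochains. For $k\ge2$, let
\[ u_k\in H^{2k}(|B_\bullet|,\Z/p^{k^2}) \]
be the $k$th power of the tautological class. Represent its integral Bockstein by a levelwise locally constant simplicial map $c_k:B_\bullet\to K(\Z,2k+1)$. Pull back the standard principal fibration with fiber $K(\Z,2k)$ along $c_k$, and let $X_\bullet$ be the fiber product over $B_\bullet$ of these pullbacks for all $k\ge2$. In each degree only finitely many factors are nontrivial. So $X_\bullet\to B_\bullet$ is a levelwise \'etale Kan fibration, and $X_\bullet$ is a Lie $\infty$-groupoid. It agrees with $B_\bullet$ in degrees $\le3$.

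For $j\ge3$, the $j$-spheres of $X_\bullet$ are those of the fiber $\prod_kK(\Z,2k)$. They form a discrete set that maps bijectively to $\pi_jX$, which is $\Z$ or $0$.

Suppose that $K_\bullet$ is a nonempty compact open subgroupoid, with realization $K$. For $j\ge3$, the group $\pi_jK$ is a finite subgroup of $\pi_jX$, so it vanishes. The group $\pi_2K=K_2$ is an open subgroup $p^r\Z_p$. So $K_\bullet$ maps into $K(p^r\Z_p,2)\subseteq B_\bullet$, and the induced map $K\to B':=|K(p^r\Z_p,2)|$ is an equivalence by Lemma~\ref{lem:coh}.

The class $c_k$ vanishes on $|X_\bullet|$, hence on $K\simeq B'$. So $u_k|_{B'}$ is the reduction of a class in $H^{2k}(B',\Z)$. This class is torsion by Lemma~\ref{lem:kill}(1). Pull back along the map $K(\Z,2)\to B'$ given by $1\mapsto p^r$. Since $H^{2k}(K(\Z,2),\Z)=\Z$, the torsion class pulls back to zero, and so does $u_k$. But $u_k$ pulls back to $p^{rk}$ times a generator of $\Z/p^{k^2}$, which is nonzero for $k>r$. This is a contradiction.
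\end{proof}

\end{document}
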